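# Influence and Centrality in Nonlinear Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents in a network want to act like their neighbors and to stay near their own ideal points. When costs are quadratic, the effect of shifting a group's ideal points equals the group's centrality. We determine how much of this principle survives under general smooth convex costs. On every network, directed or not, a group with centrality $\pi$ has influence $w$ satisfying
$$(2\pi/e)^{1/\theta}\le 2w/e\le(2\pi/e)^{\theta},\qquad \theta=e^{-KD/2}.$$
Here $K$ bounds the curvature of individual best responses and $D$ is the range of ideal points. The exponents and the constant are best possible, and nothing depends on the size of the network, its spectrum, or the strength of the coordination motive. The same bounds hold for nonlinear opinion updating. They imply that a society of smooth updaters averages out noise exactly when its linear counterpart does, which settles a conjecture of Golub for smooth rules, on all networks. With bounds on first derivatives alone, this equivalence is false. We also show that, when centralities are balanced, targeting by centrality is within a constant factor of optimal for $KD<2\log 2$ and can be arbitrarily poor above that threshold.

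## 1. Introduction

Consider a society in which each person chooses an action, such as a political position or a technical standard. She dislikes differing from her network neighbors, and she dislikes departing from her own *favorite action*, or ideal point. A planner can change the favorite actions of some people. Their neighbors respond, the neighbors' neighbors respond in turn, and the change spreads. The planner could be a manager trying to move an organization toward a new practice, or an adversary who has captured a few accounts on a platform.

When can a small intervention of this kind have a large effect? If all costs are quadratic, best responses are linear and the answer is known: each group moves the outcome in proportion to its centrality. But people may discount distant opinions, be drawn to them, or mind being too low more than being too high. The weight that one agent puts on another then depends on what everyone is doing. We ask whether centrality still says anything about influence in such a society.

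There is good reason for doubt. Influence travels along walks in the network, and nonlinearity can change the weight of every step by a constant factor. When the coordination motive is strong, or opinions are updated for a long time, the relevant walks are very long. The natural bound on the resulting error grows exponentially with their length. It leaves open the possibility that a slight nonlinearity hands control of a large society to a peripheral group.

Our main result, Theorem 1, rules this out. Influence always lies between two powers of centrality. The powers depend only on the curvature of individual behavior and the amount of disagreement, and we find their exact values. In particular, the groups that can move a large society are the same in every smooth model as in its linear approximation.

The approach is to find a bound on second derivatives that is preserved, with no loss, when one agent's response is fed into another's. Such a bound passes from individuals to the whole society, however they are connected. It yields a differential inequality for the influence of a group, which we integrate from a state of consensus to the actual profile of favorite actions.

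We draw three implications. First, the characterization of the wisdom of crowds by vanishing centrality extends to all smooth nonlinear updating (Theorem 2). Second, there is a sharp threshold of nonlinearity below which a planner can safely target by centrality (Proposition 3). Third, below that threshold, welfare is no more sensitive to interventions than in the quadratic game, up to a constant factor (Proposition 4).

### 1.1. Related work

Our starting point is Galeotti, Golub, Goyal, and Rao (2021), who study interventions on ideal points in a quadratic coordination game on a symmetric network. That game has the same equilibrium as the opinion model of Friedkin and Johnsen (1990); see also Bindel, Kleinberg, and Oren (2015). Linear best responses likewise underlie the link between equilibrium and centrality in Ballester, Calvó-Armengol, and Zenou (2006) and the targeting results of Galeotti, Golub, and Goyal (2020).

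Several papers relate nonlinear network models to linear ones. Acemoglu, Ozdaglar, and Tahbaz-Salehi (2016) use expansions for small shocks. Parise and Ozdaglar (2017) compute the sensitivity of an equilibrium from derivatives at that equilibrium. Cerreia-Vioglio, Corrao, and Lanzani (2023) fix the network and show that, under differentiability, the limit of equilibrium as the coordination motive grows is linear. Our bounds allow large disagreement and are uniform over networks and coordination motives.

A second thread concerns learning. Golub and Jackson (2010) show that the linear updating of DeGroot (1974) averages out noise if and only if the largest eigenvector centrality vanishes. The closest work to ours is Cerreia-Vioglio, Corrao, and Lanzani (2024), who introduce monotone, translation-invariant updating rules. Their network condition for wisdom trades off nonlinearity against a second eigenvalue. Golub (2025) points out that such conditions fail in sparse Erdős–Rényi graphs, block models, and geometric graphs. He conjectures that wisdom holds on random graphs for rules with uniformly bounded derivatives, and poses the behavior of centrality under nonlinear updating as an open problem. We remove every spectral condition and obtain a necessary and sufficient one. In exchange we bound second derivatives, which Cerreia-Vioglio, Corrao, and Lanzani do not. Proposition 2 shows that some such assumption is needed.

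The proof borrows from analysis. Integrating an inequality of the form $|m'|\le Cm\log(1/m)$ to get a power law is the method of Gehring and Reich (1966) for quasiconformal maps, where the sharp exponent is due to Astala (1994). Proving a sharp inequality through a function with suitable concavity is the method of Burkholder (1984). Our Lemma A.1 is a close relative of the martingale inequalities of Bañuelos and Osękowski (2015), in which the expression $m\log(e/2m)$ already appears. Qualitative bounds of a similar kind for changes of measure in continuous time are in Kazamaki (1994). What we add is the observation that this structure governs compositions of best responses, and its consequences for networks.

## 2. Model, Preliminary Facts, and Definitions

We first describe the game. We then isolate the property of best responses that the analysis uses, so that equilibrium and opinion updating can be treated together.

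### 2.1. Coordination game

There are agents $\mathcal N=\{1,\dots,n\}$ and a row-stochastic matrix $G=(g_{ij})$, which need not be symmetric. Agent $i$ has a favorite action $f_i\in[0,1]$ and a coordination motive $\beta_i\in[0,1]$. She chooses $a_i\in[0,1]$ and receives
$$V_i(a)=-\beta_i\sum_j g_{ij}\,\phi_{ij}(a_i-a_j)-(1-\beta_i)\,\phi_{i0}(a_i-f_i).$$

**Assumption 1.** Each cost $\phi$ is $C^3$ on $[-1,1]$ and satisfies
$$\phi(0)=\phi'(0)=0,\qquad \phi''(0)=1,\qquad \phi''>0,\qquad |\phi'''|\le\kappa\,\phi''.$$
From every agent, some directed path in $G$ (possibly of length zero) leads to an agent with $\beta_j<1$.

Costs may differ across links and need not be even functions. The condition $\phi''(0)=1$ is a normalization, since other values can be absorbed into the weights and the scale of payoffs. Quadratic costs are the case $\kappa=0$.

### 2.2. Averaging rules: Curvature and a few basic properties

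**Definition 1.** An *averaging rule* is a $C^2$ function $T:[0,1]^d\to[0,1]$ with $T(0)=0$ whose partial derivatives are nonnegative and sum to one. It has *curvature at most $K$* if
$$|\partial_j\partial_kT|\le K\,\partial_jT\,\partial_kT\qquad\text{for all }j\ne k.$$

An averaging rule is thus monotone, and adding a constant to all inputs adds that constant to the output. Weighted averages have curvature zero.

**Fact 1.** Let $T$ have curvature at most $K$, and let $q=\nabla T(x)$. For all vectors $u,z$,
$$|u^{\mathsf T}\nabla^2T(x)\,z|\le K\sum_{j<k}q_jq_k\,|u_j-u_k|\,|z_j-z_k|.\tag{1}$$
Moreover, $\partial_jT(x)\ge e^{-K}\partial_jT(0)$.

*Proof.* The partial derivatives sum to one, so each row of the Hessian sums to zero. Hence
$$u^{\mathsf T}\nabla^2T\,z=-\sum_{j<k}\partial_j\partial_kT\,(u_j-u_k)(z_j-z_k),$$
which gives (1). Taking $u$ to be the $j$th coordinate vector and $z=x$ gives $|\frac{d}{ds}\partial_jT(sx)|\le K\,\partial_jT(sx)$. Integrate over $s\in[0,1]$. ∎

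Behavior in the game is described by such rules. Given a probability vector $p$ and costs satisfying Assumption 1, define $T(x)$ by
$$\sum_jp_j\,\phi_j'\big(T(x)-x_j\big)=0.\tag{2}$$

**Fact 2.** Equation (2) defines an averaging rule with $\nabla T(0)=p$ and curvature at most $3\kappa$.

*Proof.* The equation has a unique solution, and it lies between $\min_j x_j$ and $\max_j x_j$. By the implicit function theorem, $T$ is $C^2$ and
$$q_j:=\partial_jT=\frac{p_j\phi_j''}{\sum_lp_l\phi_l''}.$$
Put $r_j=\phi_j'''/\phi_j''$, evaluated at $T(x)-x_j$. Differentiating again gives, for $j\neq k$,
$$\partial_j\partial_kT=q_jq_k\Big(r_j+r_k-\sum_lq_lr_l\Big).\qquad∎$$

For example, the cost $\phi(z)=(e^{-sz}+sz-1)/s^2$ gives the *exponential rule*
$$T(x)=\frac1s\log\sum_jp_je^{sx_j},$$
which has curvature $|s|$. It leans toward high inputs when $s>0$ and toward low ones when $s<0$.

### 2.3. Outcomes, influence, and centrality

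From now on, $K$ is a common bound on the curvature of the rules in use.

**Definition 2.** A *finite outcome* is a function of $f\in[0,1]^n$ built from the coordinates $f_1,\dots,f_n$ by finitely many operations
$$(F_1,\dots,F_d)\mapsto T(F_1,\dots,F_d),$$
where each $T$ is an averaging rule with curvature at most $K$. An *outcome* is a pointwise limit of finite outcomes.

Weighted averages of outcomes are outcomes. Lemma 1 below shows that every outcome is continuously differentiable, and that its gradient is a probability vector.

**Definition 3.** For an outcome $F$, the *influence* vector at $f$ is $w=\nabla F(f)$. The *centrality* vector is $\pi=\nabla F(0)$.

We write $w(S)=\sum_{j\in S}w_j$ and $\pi(S)=\sum_{j\in S}\pi_j$ for a group $S$, and $\pi_{\max}=\max_j\pi_j$. Influence is the true marginal effect of an intervention. Centrality is the effect predicted by the linear model. The next two facts show that it is the familiar network statistic in the two leading applications.

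**Fact 3.** Under Assumption 1 the game has a unique Nash equilibrium $a^*(f)$. Each $a_i^*$ is an outcome, and one may take $K=3\kappa$. Its centrality vector is row $i$ of the Katz–Bonacich matrix
$$W=(I-\boldsymbol\beta G)^{-1}(I-\boldsymbol\beta),\qquad\boldsymbol\beta=\operatorname{diag}(\beta_i).$$

*Proof.* Payoffs are strictly concave in own actions. Their derivatives are nonnegative at $0$ and nonpositive at $1$, so the first-order conditions characterize equilibrium. These read $a_i=T_i(a,f_i)$, with $T_i$ of the form (2).

Iterate this map $n$ times. The Jacobian of the iterate with respect to $(a,f)$ is stochastic. By Fact 1 and the path condition, each row puts a weight on $f$ that is bounded away from zero. So the iterate is a contraction in $a$ for the maximum norm. There is therefore a unique fixed point, and it is the limit of the iterates started at $a=f$, which are finite outcomes. Implicit differentiation at $f=0$ gives $W=\boldsymbol\beta GW+I-\boldsymbol\beta$. ∎

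In the updating model, $f$ is a vector of initial opinions. Agent $i$ has an averaging rule $T_i$, and
$$x(0)=f,\qquad x_i(t+1)=T_i(x(t)).\tag{3}$$
The network is $g_{ij}=\partial_jT_i(0)$.

**Fact 4.** If $G$ is irreducible and aperiodic, all opinions in (3) converge to a common value $F(f)$. This consensus is an outcome. Its centrality vector is the eigenvector centrality, given by $\pi^{\mathsf T}G=\pi^{\mathsf T}$.

*Proof.* Some power $G^t$ is strictly positive. By Fact 1, the Jacobian of $t$ rounds of updating has all entries at least some $\varepsilon>0$, everywhere. Integrating from $0$ shows that $t$ rounds multiply any opinion vector by a stochastic matrix with entries at least $\varepsilon$. The range of opinions thus shrinks geometrically, while the minimum never falls and the maximum never rises.

The gradient of $x_i(t)$ at $0$ is row $i$ of $G^t$. This row converges to the eigenvector centrality, and gradients converge by Lemma 1. ∎

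## 3. A Simple Network and a Distinguished Exponent

One might hope that influence is always within a constant factor of centrality. The following example shows that it is not, and identifies the exponent that will govern the general case.

Fix $K>0$, $D\in(0,1]$, and $\varepsilon\in(0,1)$, and put
$$\theta=e^{-KD/2}.$$
There are $2\ell+1$ stubborn agents, with $\beta_i=0$. One is an *insider*, whose favorite action is $1/2$. The others form two camps of size $\ell$, with favorite actions $(1+D)/2$ and $(1-D)/2$.

All remaining agents are conformists, with $\beta_i=1$. Their favorite actions play no role, and we set them to $1/2$. Two conformists have quadratic costs and play the average actions $H$ and $L$ of the high and low camps. The others form a chain of $N$ stages. Let $y_0$ be the insider's action. Stage $k$ has three agents, who play
$$y_k^+=-\frac1K\log\big[(1-\varepsilon)e^{-Ky_{k-1}}+\varepsilon e^{-KH}\big],$$
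$$y_k^-=\frac1K\log\big[(1-\varepsilon)e^{Ky_{k-1}}+\varepsilon e^{KL}\big],\qquad y_k=\frac{y_k^++y_k^-}{2}.$$
These are best responses with curvature at most $K$. The agent who hears the high camp leans low, and the agent who hears the low camp leans high.

**Proposition 1.** For the outcome $y_N$, the insider has centrality $(1-\varepsilon)^N$ and influence $(1-\varepsilon)^{N\theta_\varepsilon}$. The exponent $\theta_\varepsilon$ does not depend on $N$ and tends to $\theta$ as $\varepsilon\to0$. If $K$ is replaced by $-K$ in the formulas for $y_k^\pm$, the exponent tends to $1/\theta$ instead.

*Proof.* At consensus each stage passes on the weight $1-\varepsilon$, which gives the centrality. At the stated profile, $y_{k-1}=1/2$ implies
$$y_k^\pm=\frac12\mp\frac1K\log(1-\varepsilon+\varepsilon\theta).$$
So $y_k=1/2$ for all $k$, and
$$\frac{\partial y_k}{\partial y_{k-1}}=\frac{1-\varepsilon}{1-\varepsilon+\varepsilon\theta}.$$
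The claim follows with
$$\theta_\varepsilon=\frac{\log\big(1+\varepsilon\theta/(1-\varepsilon)\big)}{-\log(1-\varepsilon)}.$$
Reversing the sign of $K$ replaces $\theta$ by $1/\theta$ throughout. ∎

Distortions do compound here: the ratio of influence to centrality grows exponentially along the chain. But they have a price. An agent's weights are distorted only if she listens to people who disagree, and the attention she gives them is lost to the insider. The next section shows that no network obtains a better rate of exchange.

## 4. The General Case: Arbitrary Networks and Averaging Rules

### 4.1. A bound that survives composition

The curvature bound in Definition 1 does not pass from individuals to outcomes. We replace it with one that does.

Lemma A.1 in the appendix constructs a continuous function $B:[0,1]^2\to[0,\infty)$ with
$$B(m,\xi)\le\frac m2\log\frac{e}{2m},\qquad B(m,m)=m(1-m).\tag{4}$$
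Its key property is that, for every probability vector $q$ and all points $(m_j,\xi_j)\in[0,1]^2$,
$$\sum_jq_jB(m_j,\xi_j)+\sum_{j<k}q_jq_k|m_j-m_k|\,|\xi_j-\xi_k|\le B\Big(\sum_jq_jm_j,\sum_jq_j\xi_j\Big).\tag{5}$$

**Lemma 1.** The gradient of a finite outcome $F$ is a probability vector, and for all $u,z\in[0,1]^n$,
$$|u^{\mathsf T}\nabla^2F\,z|\le K\,B\big(\langle\nabla F,u\rangle,\langle\nabla F,z\rangle\big).\tag{6}$$
If finite outcomes converge pointwise to $F$, then $F$ is $C^1$ and their gradients converge uniformly to $\nabla F$.

*Proof.* We use induction on the construction of $F$. The claims hold for coordinate functions, whose Hessians vanish. Let $F=T(F_1,\dots,F_d)$, where the claims hold for each $F_j$. Put
$$q_j=\partial_jT(F_1,\dots,F_d),\qquad m_j=\langle\nabla F_j,u\rangle,\qquad\xi_j=\langle\nabla F_j,z\rangle.$$
Then $m_j,\xi_j\in[0,1]$, and $\nabla F=\sum_jq_j\nabla F_j$ is a probability vector. By the chain rule,
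$$u^{\mathsf T}\nabla^2F\,z=\sum_jq_j\,u^{\mathsf T}\nabla^2F_j\,z+m^{\mathsf T}\nabla^2T\,\xi.$$
Bound the sum by the induction hypothesis and the last term by (1). The result is $K$ times the left side of (5), and (6) follows.

Since $B$ is bounded, (6) bounds the Hessians of all finite outcomes uniformly. By the Arzelà–Ascoli theorem, any subsequence of their gradients has a uniformly convergent further subsequence. If the outcomes converge pointwise to $F$, each such limit must be the gradient of $F$. ∎

### 4.2. A comparison result

**Theorem 1 (Influence and Centrality).** Let $F$ be an outcome, let $D=\max_jf_j-\min_jf_j$, and put $\theta=e^{-KD/2}$. For every group $S$, influence at $f$ satisfies
$$\Big(\frac{2\pi(S)}{e}\Big)^{1/\theta}\le\frac{2w(S)}{e}\le\Big(\frac{2\pi(S)}{e}\Big)^{\theta}.\tag{7}$$
For each $K>0$ and $D\in(0,1]$, neither exponent can be improved, even at the cost of a multiplicative constant. The number $2/e$ cannot be replaced in (7) by a larger universal constant.

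*Proof.* By Lemma 1 it suffices to prove (7) for finite outcomes. Write $f=c\mathbf 1+Dz$ with $z\in[0,1]^n$. For $s\in[0,1]$ define
$$m(s)=\langle\nabla F(sf),\mathbf 1_S\rangle,$$
so that $m(0)=\pi(S)$ and $m(1)=w(S)$. Because $\nabla^2F\,\mathbf 1=0$, the bounds (6) and (4) give
$$|m'(s)|=D\,\big|\mathbf 1_S^{\mathsf T}\nabla^2F(sf)\,z\big|\le\frac{KD}{2}\,m(s)\log\frac{e}{2m(s)}.$$

If $m$ vanishes identically, there is nothing to prove. On any interval where $m>0$, the positive function $\Lambda(s)=\log\frac{e}{2m(s)}$ satisfies
$$|\Lambda'|\le\frac{KD}{2}\Lambda.$$
Hence $\Lambda$ is bounded on that interval, and $m$ is bounded away from zero there. By continuity, $m>0$ on all of $[0,1]$. Integrating yields
$$\theta\Lambda(0)\le\Lambda(1)\le\Lambda(0)/\theta,$$
which is (7).

For the exponents, use Proposition 1 with $\varepsilon$ small and let $N\to\infty$.

For the constant, take the exponential rule with $s=K$ and two equally weighted inputs, at $f=(D,0)$. The first input has centrality $1/2$ and influence $1/(1+\theta^2)$. If (7) held with $c$ in place of $2/e$, we would have
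$$\log c-\log(1+\theta^2)\le\theta\log(c/2)$$
for $\theta\le1$ close to $1$. The two sides agree at $\theta=1$. Comparing their derivatives there gives $\log(c/2)\le-1$, that is, $c\le2/e$. ∎

We will use two consequences. Define
$$\|\delta\|_{r,\pi}=\Big(\sum_j\pi_j|\delta_j|^r\Big)^{1/r},\qquad
R_\theta(p)=\begin{cases}p&\text{if }\theta>1/2,\\ p\log(e/p)&\text{if }\theta=1/2,\\ p^{2\theta}&\text{if }\theta<1/2.\end{cases}$$
The Euclidean norm is written $\|\cdot\|$.

**Lemma 2.** Let $0<\theta\le e^{-KD/2}$.

1. If $r\theta>1$, then $|\langle w,\delta\rangle|\le\big(1+\frac{e}{2(r\theta-1)}\big)\|\delta\|_{r,\pi}$ for every $\delta\in\mathbb R^n$.
2. There is a constant $C_\theta$, depending only on $\theta$, such that $\|w\|^2\le C_\theta R_\theta(\pi_{\max})$.

*Proof.* Theorem 1 implies $w(S)\le\frac e2\pi(S)^\theta$. In particular, $w_j=0$ whenever $\pi_j=0$. So in part 1 we may assume $\|\delta\|_{r,\pi}=1$. By Markov's inequality,
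$$\sum_jw_j|\delta_j|=\int_0^\infty w(\{j:|\delta_j|>t\})\,dt\le1+\frac e2\int_1^\infty t^{-r\theta}\,dt.$$

For part 2, put $p=\pi_{\max}$. The $k$ largest entries of $w$ sum to at most $\min\{1,\frac e2(kp)^\theta\}$. The $k$th largest is at most $1/k$ times this amount. Therefore
$$\|w\|^2\le\frac{e^2}{4}\,p^{2\theta}\sum_{k\le1/p}k^{2\theta-2}+\sum_{k>1/p}k^{-2}\le C_\theta R_\theta(p).\qquad∎$$

### 4.3. Interpretation and discussion

The network enters (7) only through $\pi(S)$. For instance, if $KD=1/2$, a group with one percent of the centrality has between $0.24$ and $3$ percent of the influence, on any network. Definition 2 also covers networks that change over time and agents who update in any fixed order.

Because $D\le1$, the exponent
$$\theta_0=e^{-K/2}$$
is valid at every profile. We can therefore integrate (7) along an intervention of any size. An arbitrary change in the favorite actions of $S$ moves the outcome by at most $\frac e2\pi(S)^{\theta_0}$. Raising all of them by $t$ moves it by at least $t\,(2\pi(S)/e)^{1/\theta_0}$. Along any sequence of societies with bounded curvature, a group's power to move the outcome vanishes if and only if its centrality does.

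To see why the length of walks is irrelevant, trace a unit of influence backward from the outcome, choosing each input with probability equal to its current weight. The pair $(m,\xi)$ in the proof of Lemma 1 is a martingale along this walk. Its first coordinate is the chance of ending in $S$, and its second is the expected favorite action at the end, rescaled to $[0,1]$. By (1), a step contributes to the distortion only to the extent that both coordinates move. Both are confined to $[0,1]$, so they cannot move much in total. The function $B$ bounds how much joint movement remains.

## 5. Implications: Wisdom, Targeting, and Welfare

### 5.1. The wisdom of crowds

Suppose now that the $f_j$ are independent random signals in $[0,1]$. They need not have the same distribution.

**Theorem 2 (Characterization of Wisdom).** For every outcome $F$,
$$\sum_j\Big(\frac{2\pi_j}{e}\Big)^{2/\theta_0}\operatorname{Var}f_j\le\operatorname{Var}F(f)\le C\,R_{\theta_0}(\pi_{\max}),$$
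where $C$ depends only on $K$. Consequently, along any sequence of societies with bounded curvature and signal variances bounded away from zero,
$$\operatorname{Var}F(f)\to0\quad\text{if and only if}\quad\pi_{\max}\to0.$$

*Proof.* For a finite outcome, (6) and (4) give
$$|\partial_j^2F|\le KB(\partial_jF,\partial_jF)\le K\,\partial_jF.$$
So $\partial_jF$ changes by a factor of at most $e^K$ when $f_j$ alone varies. By Lemma 1, this holds for every outcome.

Let $f^{(j)}$ be $f$ with its $j$th entry independently redrawn. Then $|F(f)-F(f^{(j)})|\le e^K\partial_jF(f)$. The inequality of Efron and Stein (1981) gives the first step in
$$\operatorname{Var}F\le\frac12\sum_j\mathbb E\big(F(f)-F(f^{(j)})\big)^2\le\frac{e^{2K}}{2}\,\mathbb E\|\nabla F(f)\|^2.$$
The upper bound now follows from Lemma 2.

For the lower bound, let $h_j(t)$ be the expectation of $F$ with $f_j$ fixed at $t$. The variables $h_j(f_j)-\mathbb EF$ are projections of $F-\mathbb EF$ onto orthogonal subspaces. Hence
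$$\operatorname{Var}F\ge\sum_j\operatorname{Var}h_j(f_j).$$
By Theorem 1, $h_j'\ge(2\pi_j/e)^{1/\theta_0}$ everywhere. A variance is half the expected squared difference of two independent copies, so $\operatorname{Var}h_j(f_j)\ge(2\pi_j/e)^{2/\theta_0}\operatorname{Var}f_j$. ∎

A rule that leans in one direction creates a bias, which no network can be expected to remove. Suppose instead that the rules treat the two directions alike, meaning $T_i(\mathbf 1-x)=1-T_i(x)$, and that each signal is symmetric about a true state $\mu$. Then $F(2\mu\mathbf 1-f)=2\mu-F(f)$, so $\mathbb EF=\mu$. Theorem 2 then says that the consensus converges in probability to the truth exactly when $\pi_{\max}\to0$.

Golub (2025) considers undirected graphs on which each agent of degree $d$ applies a symmetric rule $\tau_d$ to her neighbors' opinions. Theorem 2 answers his question when the bounds on derivatives take the following form.

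**Corollary 1.** Let $(\tau_d)$ be symmetric averaging rules such that, for some constant $A$,
$$\partial_j\tau_d\ge\frac1{Ad},\qquad|\partial_j\partial_k\tau_d|\le\frac{A}{d^2}\quad(j\ne k).$$
Take any sequence of connected, nonbipartite graphs, with signal variances bounded away from zero. The variance of the consensus tends to zero if and only if $\max_id_i/\sum_id_i\to0$.

*Proof.* The rules have curvature at most $A^3$. Symmetry gives $g_{ij}=1/d_i$ for each neighbor $j$, so $\pi_i=d_i/\sum_jd_j$. Apply Fact 4 and Theorem 2. ∎

The degree condition holds whenever the largest degree is $o(n)$. It therefore covers the giant components of sparse Erdős–Rényi graphs, block models, and random geometric graphs, whatever their spectral gaps. If degrees are bounded, any symmetric $C^2$ averaging rules with strictly positive partial derivatives qualify.

### 5.2. Why second derivatives matter

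On dense graphs, first derivatives suffice for an elementary reason. Suppose $0\le\partial_j\tau_d\le A/d$ and $d_{\min}/\log n\to\infty$. By the bounded differences inequality, all first-round opinions are within $\varepsilon$ of their means with probability at least $1-2n\exp(-2\varepsilon^2d_{\min}/A^2)$. Later rounds do not expand distances in the maximum norm, so all later opinions stay within $\varepsilon$ of a deterministic path.

On general networks, first derivatives do not suffice, even if they are Hölder continuous with an exponent arbitrarily close to one.

**Proposition 2.** Let $\alpha\in(0,1)$. There are symmetric, monotone, translation-invariant $C^1$ rules $\tau_d$ and a sequence of connected undirected graphs with the following properties.

1. The functions $d\,\partial_j\tau_d$ take values in $[2/3,3/2]$ and are $\alpha$-Hölder in the maximum norm, uniformly in $d$.
2. The largest centrality is $O(1/n)$.
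3. When the signals are independent fair bits, the variance of the consensus is bounded away from zero.

*Proof.* Let $\eta(z)=z+|z|^{1+\alpha}/10$, and let $\tau_d(x)$ be the solution $c\in[0,1]$ of $\sum_j\eta(x_j-c)=0$. On $[-1,1]$, the derivative $\eta'$ is $\alpha$-Hölder and lies in $[0.8,1.2]$. Since
$$\partial_j\tau_d=\frac{\eta'(x_j-c)}{\sum_l\eta'(x_l-c)},$$
part 1 follows.

Arrange the agents in layers $0,\dots,N$, with $k+1$ agents in layer $k$. An agent's neighbors are all agents in her own layer, including herself, and all agents in adjacent layers. Degrees are at most $3(N+1)$ and sum to at least $N^3$, while $n$ has order $N^2$. This gives part 2. Opinions converge to a consensus by the proof of Fact 4, which needs only lower bounds on first derivatives.

*A low consensus.* Consider the event that the average signal in every layer is at most $0.6$. Layer $k$ fails this test with probability at most $e^{-(k+1)/50}$, by Hoeffding's inequality. The layers are independent, so the event has probability bounded away from zero. On this event, every opinion is at most $0.7$ after one round, and hence so is the consensus.

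*A high consensus.* Define $h_0=1$ and
$$h_{t+1}=h_t-2s_t,\qquad s_{t+1}=s_t-\frac{s_t^{(3+\alpha)/2}}{480}.$$
Then
$$\sum_ts_t=480\sum_t(s_t-s_{t+1})\,s_t^{-(1+\alpha)/2}\le480\int_0^{s_0}s^{-(1+\alpha)/2}\,ds.$$
The integral converges because $\alpha<1$. We can thus fix $s_0\in(0,1/100]$, independently of $N$, so that $h_t\ge0.9$ for all $t$.

Suppose that all signals in the layers $k\le s_0^{-1/2}$ equal $1$. This involves a bounded number of agents, so its probability is bounded away from zero. We claim that every opinion in layer $k$ at time $t$ is at least
$$b_t(k)=h_t-s_tk^2.$$
The claim holds at $t=0$. Assume it at time $t$, and consider an agent in layer $k$. We may suppose $b_{t+1}(k)>0$, which implies $s_tk^2\le2$. For a neighbor in layer $l$, put
$$z_l=b_t(l)-b_{t+1}(k)=s_t(k^2-l^2+2)-(s_t-s_{t+1})k^2.$$
Our bounds on $s_0$ and $s_tk^2$ give $|z_l|\le1$. Since $\eta$ is increasing on $[-1,1]$, it is enough to show that the average of $\eta(z_l)$ over her neighbors is nonnegative.

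The average of $l^2-k^2$ is $(6k+2)/(3k+3)\le2$ if $k<N$, and is negative if $k=N$. So the average of $z_l$ is at least $-(s_t-s_{t+1})k^2$. This settles the case $k=0$.

If $k\ge1$, layers $k-1$ and $k$ each contain at least one sixth of her neighbors. Also $z_{k-1}-z_k\ge s_tk$, so one of these two numbers has absolute value at least $s_tk/2$. The average of $|z_l|^{1+\alpha}/10$ is therefore at least
$$\frac{(s_tk)^{1+\alpha}}{240}=2(s_tk^2)^{-(1-\alpha)/2}(s_t-s_{t+1})k^2\ge(s_t-s_{t+1})k^2.$$
This proves the claim. Taking $k=0$ shows that the consensus is at least $0.9$.

The consensus is thus at most $0.7$, and at least $0.9$, each with probability bounded away from zero. ∎

In this example a fixed number of agents can carry an arbitrarily large society, although their centrality vanishes.

### 5.3. A threshold for targeting by centrality

A planner wants to raise an outcome, such as the average equilibrium action. She changes an interior profile $f$ to $f+\delta$, subject to a small budget on $\|\delta\|$. To first order, the best choice is proportional to $w$. A planner who relies on the linear model chooses $\delta$ proportional to $\pi$. The share of the optimal first-order gain that she obtains is the cosine similarity
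$$\rho(w,\pi)=\frac{\langle w,\pi\rangle}{\|w\|\,\|\pi\|}.$$

We consider outcomes with balanced centralities, $\pi_{\max}\le M/n$. The average action in a game with a symmetric network and a common $\beta<1$ has $M=1$.

**Proposition 3 (Threshold for Targeting).**

1. If $KD<2\log2$, every outcome with $\pi_{\max}\le M/n$ satisfies $\rho(w,\pi)\ge c/M$, where $c>0$ depends only on $KD$.
2. If $KD>2\log2$, there is a sequence of games with curvature at most $K$ and range $D$ in which the average action has $\pi_{\max}=O(1/n)$ and $\rho(w,\pi)\to0$.

*Proof.* In part 1 we have $\theta>1/2$. Lemma 2 gives $\|w\|^2\le C_\theta M/n$, and clearly $\|\pi\|^2\le M/n$. The group $S=\{j:\pi_j\ge1/(2n)\}$ has $\pi(S)\ge1/2$. Theorem 1 then gives $w(S)\ge e^{-2}$, so $\langle w,\pi\rangle\ge e^{-2}/(2n)$. The claim follows.

For part 2, take the network of Section 3, with $\varepsilon$ fixed so that $\theta_\varepsilon<1/2$. Let $\ell=\lceil(1-\varepsilon)^{-N}\rceil$, and add $\ell$ conformists who copy $y_N$. For large $N$, the number of agents is $n=3\ell+3N+3\le4\ell$.

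For the average action, conformists have centrality zero. A camp member has weight at most $1/\ell$ in any other agent's action, so her centrality is at most $5/n$. The insider's centrality is
$$\frac1n\Big(1+3\sum_{k=1}^N(1-\varepsilon)^k+\ell(1-\varepsilon)^N\Big)\le\frac{3+3/\varepsilon}{n}.$$
Thus $\pi_{\max}\le M/n$ with $M=3+3/\varepsilon$.

By Proposition 1, the insider's influence is at least $(\ell/n)\ell^{-\theta_\varepsilon}\ge n^{-\theta_\varepsilon}/4$. Since $\langle w,\pi\rangle\le M/n$ and $\|\pi\|\ge n^{-1/2}$, we get
$$\rho(w,\pi)\le4M\,n^{\theta_\varepsilon-1/2}\to0.\qquad∎$$

Below the threshold, learning the exact form of preferences is worth at most a constant factor to this planner. Above it, that knowledge can be worth a power of the population size.

### 5.4. The sensitivity of welfare

Return to the game, now with a common coordination motive $\beta<1$. Let $\pi$ be a stationary distribution of $G$, and define equilibrium welfare by
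$$V(f)=\sum_i\pi_iV_i(a^*(f)).$$
When $G$ is doubly stochastic we may take $\pi$ uniform, and $V$ is then utilitarian welfare per capita.

For quadratic costs and symmetric $G$, the formula of Galeotti, Golub, Goyal, and Rao (2021) bounds the marginal welfare effect of an intervention by a constant times $(1-\beta)\|\delta\|_{2,\pi}$. The next result gives the same bound for all smooth costs and all directed networks when $KD<2\log2$. Above the threshold it gives a bound in a stronger norm.

**Proposition 4 (Sensitivity of Welfare).** Let $\theta=e^{-KD/2}$. If $r\ge2$ and $r\theta>1$, then for every $\delta$,
$$|\langle\nabla V(f),\delta\rangle|\le C(1-\beta)\,\|\delta\|_{r,\pi},$$
where $C$ depends only on $\kappa$, $r$, and $\theta$.

*Proof.* Below, $C$ denotes constants depending only on these parameters.

Start a random walk from the distribution $\pi$. From agent $i$, it moves to $j$ with probability $\beta g_{ij}$ and stops with probability $1-\beta$. It is still running and at $i$ at time $t$ with probability $\beta^t\pi_i$. Started from $i$, it stops at $j$ with probability $W_{ij}$. Unconditionally, it stops at $j$ with probability $\pi_j$.

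While the walk is at $i$, set $A_t=a_i^*$ and $M_t=\langle\nabla a_i^*,\delta\rangle$. After it stops at $j$, set $A_t=f_j$ and $M_t=\delta_j$. Write $\Delta$ for forward differences and $\mathbb E_t$ for expectation given the walk up to time $t$. Put
$$v_t=\mathbb E_t(\Delta A_t)^2,\qquad u_t=\mathbb E_t(\Delta M_t)^2.$$
Let $\phi_t$ be the cost attached to step $t$. This is $\phi_{ij}$ for a move from $i$ to $j$, $\phi_{i0}$ for a stop at $i$, and the quadratic cost afterward. The first-order conditions and their derivatives in the direction $\delta$ are
$$\mathbb E_t\,\phi_t'(-\Delta A_t)=0,\qquad\mathbb E_t\big[\phi_t''(-\Delta A_t)\,\Delta M_t\big]=0.\tag{8}$$
Also $V=-(1-\beta)\,\mathbb E\sum_t\phi_t(-\Delta A_t)$. Assumption 1 gives $e^{-\kappa|z|}\le\phi''(z)\le e^{\kappa|z|}$. Differentiating $V$ and applying the Cauchy–Schwarz inequality,
$$|\langle\nabla V,\delta\rangle|\le e^\kappa(1-\beta)\Big(\mathbb E\sum_tv_t\Big)^{1/2}\Big(\mathbb E\sum_tu_t\Big)^{1/2}.\tag{9}$$

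We first bound the sum of the $v_t$. Let $\gamma=\kappa+1$. For $|z|\le1$, the bounds on $\phi''$ give
$$\frac{e^{\gamma z}-1}{\gamma}+\phi'(-z)\ge\int_0^z(e^{\gamma s}-e^{\kappa s})\,ds\ge\frac{e^{-\gamma}z^2}{2}.$$
With the first equation in (8), this yields $\mathbb E_te^{\gamma A_{t+1}}-e^{\gamma A_t}\ge e^{-\gamma}v_t/2$. Since $A_t\in[0,1]$, summing gives
$$\mathbb E_s\sum_{t\ge s}v_t\le2e^{2\gamma}\qquad\text{for every }s.\tag{10}$$

We next bound the sum of the $u_t$. Since $|1-\phi''(z)|\le\kappa e^\kappa|z|$, the second equation in (8) gives $|\mathbb E_t\Delta M_t|\le C\sqrt{u_tv_t}$. Therefore
$$\mathbb E_tM_{t+1}^2-M_t^2=u_t+2M_t\,\mathbb E_t\Delta M_t\ge\frac{u_t}{2}-CM_t^2v_t.$$
Let $Z_t=\max_{s\le t}M_s^2$, with $Z_{-1}=0$. By (10),
$$\mathbb E\sum_tM_t^2v_t\le\mathbb E\sum_s(Z_s-Z_{s-1})\,\mathbb E_s\sum_{t\ge s}v_t\le C\,\mathbb EZ_\infty.$$
The last two displays imply $\mathbb E\sum_tu_t\le C\,\mathbb EZ_\infty$.

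Finally, choose $r_0\in(1/\theta,r)$. The outcome $a_i^*$ has centrality vector $(W_{ij})_j$, so Lemma 2 gives
$$|M_t|^{r_0}\le C\,\mathbb E_t|M_\infty|^{r_0}.$$
Doob's maximal inequality with exponent $r/r_0>1$ then gives
$$\mathbb EZ_\infty^{r/2}\le C\,\mathbb E|M_\infty|^r=C\|\delta\|_{r,\pi}^r.$$
As $r\ge2$, it follows that $\mathbb EZ_\infty\le C\|\delta\|_{r,\pi}^2$. Substituting this and (10) into (9) completes the proof. ∎

## 6. Conclusion

Centrality is usually derived from linear behavior, but its meaning does not depend on linearity. In every smooth model of averaging, it determines which groups can move a society and whether individual errors wash out. Nonlinearity changes the relation between centrality and influence from an equality to a pair of power bounds, with exponents $e^{\pm KD/2}$.

Some questions remain open. The examples that attain these exponents use directed links and unequal coordination motives, and better exponents may hold on symmetric networks. We have shown that the threshold $2\log2$ is sharp for targeting the average action, but not that it is sharp for welfare. Finally, Proposition 2 excludes a general wisdom theorem for nonsmooth rules, but it does not decide what such rules do on particular sparse random graphs.

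## Appendix A. The Function Used in the Composition Bound

For $(m,\xi)\in[0,1]^2$, let $x\le y$ be the two numbers $\min\{m,1-m\}$ and $\min\{\xi,1-\xi\}$ in increasing order. Define
$$B(m,\xi)=x(1-y)+\frac x2\log\frac yx,$$
with $B=0$ when $x=0$.

**Lemma A.1.** The function $B$ is continuous and nonnegative, and it satisfies (4) and (5).

*Proof.* Continuity, nonnegativity, and the identity $B(m,m)=m(1-m)$ follow from the formula.

*Step 1: Both $B+m\xi$ and $B-m\xi$ are concave.* The symmetries of the square preserve $B$, and they send $m\xi$ to $\pm m\xi$ plus an affine function. We therefore begin with the triangle $0<m<\xi<1/2$. There,
$$B_m=\frac12-\xi+\frac12\log\frac\xi m,\qquad B_\xi=m\Big(\frac1{2\xi}-1\Big).$$
We have $B_m=B_\xi$ on the side $m=\xi$, and $B_\xi=0$ on the side $\xi=1/2$. The normal derivative thus vanishes on each line of reflection, so $B$ is $C^1$ on the open square.

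On the triangle, the Hessian of $B\pm m\xi$ is
$$\begin{pmatrix}-\dfrac1{2m}&\dfrac1{2\xi}-1\pm1\\[2mm]\dfrac1{2\xi}-1\pm1&-\dfrac{m}{2\xi^2}\end{pmatrix}.$$
The diagonal entries are negative and have product $1/(4\xi^2)$. Since $1/(2\xi)\ge1$, the off-diagonal entry has absolute value at most $1/(2\xi)$. The Hessian is therefore negative semidefinite, and by symmetry the same holds on all eight triangles.

Along any segment in the open square that is not contained in a line of reflection, $B\pm m\xi$ is $C^1$ and piecewise concave, hence concave. Continuity extends this to all segments in the closed square.

*Step 2: The upper bound in (4).* The function $B$ is the average of the two concave functions in Step 1, so it is concave. It is also unchanged by $\xi\mapsto1-\xi$. Writing $h(m)=m\log\frac{e}{2m}$, we obtain
$$B(m,\xi)\le B(m,\tfrac12)=\tfrac12h(\min\{m,1-m\}).$$
Because $h'(m)=-\log(2m)$, for $0\le t\le1/2$ we have
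$$h(\tfrac12+t)-h(\tfrac12-t)=-\int_0^t\log(1-4s^2)\,ds\ge0.$$
Thus $B(m,\xi)\le h(m)/2$ for all $m$.

*Step 3: Inequality (5).* Fix the points $(m_j,\xi_j)$, and let $\Gamma(q)$ be the right side of (5) minus the left side. We show that $\Gamma(q)\ge0$ by induction on the number of positive entries of $q$. If there is only one, then $\Gamma(q)=0$.

Otherwise, choose $j\ne k$ with $q_j,q_k>0$. Let $q(t)$ be obtained by adding $t$ to $q_j$ and subtracting $t$ from $q_k$, for $t\in[-q_j,q_k]$. The mean point
$$(m(t),\xi(t))=\sum_lq_l(t)\,(m_l,\xi_l)$$
moves along a line with velocity $(m_j-m_k,\ \xi_j-\xi_k)$. The left side of (5) equals
$$-t^2|m_j-m_k|\,|\xi_j-\xi_k|$$
plus an affine function of $t$. Choose $\sigma\in\{-1,1\}$ so that $\sigma(m_j-m_k)(\xi_j-\xi_k)\ge0$. Then
$$\Gamma(q(t))=B(m(t),\xi(t))+\sigma\,m(t)\,\xi(t)+\text{an affine function of }t.$$
By Step 1 this is concave in $t$, so its value at $t=0$ is at least the smaller of its values at the two endpoints. At each endpoint $q(t)$ has fewer positive entries than $q$, and the induction hypothesis applies. ∎
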